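# Floquet-Gibbs states of open spin chains at subextensive driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known sufficient conditions for a driven system at infinitesimal bath coupling to reach the Floquet-Gibbs state ask for a frequency above the many-body bandwidth, which grows in proportion to the size $V$. We prove that for finite-range spin chains a frequency $\Omega\ge CV/\ln V$ is enough, outside a set of frequencies of measure $e^{-V}$. The result holds in trace distance, at every positive temperature, and uniformly as the coupling tends to zero. It concerns the exact dynamics of the chain and its Gaussian baths, with no master equation or ergodicity hypothesis. The drive need not commute with itself or with the coupling. When the coupling is a sufficiently small inverse power of $V$, we prove that the effective Floquet-Gibbs state is already reached for $\Omega\ge C\ln V$, and that this order is optimal.

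## I. Introduction

Weak contact with a heat bath at inverse temperature $\beta$ brings a static quantum system to its Gibbs state. If the Hamiltonian has period $T=2\pi/\Omega$, the natural substitute is the Floquet-Gibbs state

$$\rho_{\rm FG}=\frac{e^{-\beta H_{\rm F}}}{{\rm Tr}\,e^{-\beta H_{\rm F}}},\tag{1}$$

where $e^{-iH_{\rm F}T}$ is the one-period propagator of the isolated system and $\hbar=1$.

Shirai, Mori and Miyashita [1,2] considered $H(t)=H_0+\Omega H_{\rm ex}(\Omega t)$ and derived (1) from a Lindblad equation for infinitesimal coupling. They assumed ergodicity and three conditions: $\Omega\gg\|H_0\|$; the drive commutes with itself at different times; and either the drive commutes with the bath coupling or $\Omega$ is far above the bath cutoff. The first condition makes $\Omega$ extensive. Later treatments also place $\Omega$ above the energy scale of the system [4].

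For finite coupling it was argued, with numerical support, that the first condition can be dropped if $H_{\rm F}$ is replaced by a truncated Floquet-Magnus series [2,3]. This argument, like recent schemes for stabilizing Floquet ground states [5], needs dissipation to be faster than heating. It therefore says nothing as the coupling tends to zero.

We study a chain of $V\ge2$ sites, each of dimension $q$. In the frame that rotates with $H_{\rm ex}$, the total Hamiltonian is

$$H_{\rm R}(t)+H_{\rm B}+\sqrt\gamma\sum_\mu X_\mu(t)\otimes Y_\mu ,\qquad 0<\gamma\le1 .\tag{2}$$

The $Y_\mu$ are field operators of independent free Bose baths in thermal equilibrium. Their common correlation function $g(t)=\langle Y_\mu(t)Y_\mu\rangle$ obeys

$$G(\omega)=\int g(t)e^{-i\omega t}dt,\qquad G(-\omega)=e^{\beta\omega}G(\omega).\tag{3}$$

The chain starts in an arbitrary state, uncorrelated with the baths. We write $\rho(t)$ for its exact reduced state and $U(t)$ for the propagator of $H_{\rm R}(t)$. We observe the chain at multiples of $T$, when the rotating and static frames coincide for the drives considered below.

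Several earlier ideas enter the proof. Truncated Floquet Hamiltonians are controlled in [6]. The slower growth of commutators in one dimension goes back to Araki [7], and its effect on absorption rates is known [8]. Morningstar, Huse and Khemani [9] identified $V/\ln V$ heuristically as the scale at which Floquet thermalization breaks down in *isolated* chains. For static chains, Bergamaschi and Chen [10] proved a uniform gap for the quadratic form $Q$ used below, and thermalization by system-bath coupling is studied in [11]. We need only a polynomial gap, but for interactions with tails, and obtain it by bisection as in classical spin systems [12]. The Wick-theorem error estimate follows [13], and the coarse-grained generator is that of [14].

Section II treats arbitrarily weak coupling. Section III treats finite coupling and ends with a spin model that shows the frequency scale found there to be optimal.

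## II. Floquet-Gibbs state at arbitrarily weak coupling

Our sufficient conditions are as follows, with $\kappa$ a fixed integer.

1. $\Omega\ge C_1V/\ln V$, and $\Omega$ avoids a set $\mathcal R$ of Lebesgue measure at most $e^{-V}$ that is determined by the isolated chain.
2. $H_{\rm R}(t)=\sum_{j=1}^{V-1}h_j(t/T)$ and $X_\mu(t)=x_\mu(t/T)$. The $h_j$ and $x_\mu$ are Hermitian, 1-periodic, piecewise continuous, independent of $\Omega$, and of norm at most 1. The term $h_j$ acts on the bond $\{j,j+1\}$. Each $x_\mu$ acts on one bond, with at most $\kappa$ baths per bond.
3. $0<G(\omega)\le G_0e^{-|\omega|/\omega_0}$ and $\int(1+|t|^{1/2})|g(t)|dt<\infty$.
4. Let $\bar H$ and $\bar x_\mu$ be the period averages of $H_{\rm R}$ and $X_\mu$. Every operator of norm 1 on a site $j$ is a linear combination, with coefficients of total modulus at most $\kappa$, of products of at most $\kappa$ factors ${\rm ad}_{\bar H}^k\bar x_\mu$. Here $0\le k\le\kappa$, the bond of $\mu$ is within distance $\kappa$ of $j$, and the empty product is allowed.

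Any finite range reduces to nearest neighbors after grouping sites. Condition 2 then covers strong drives made of mutually commuting finite-range terms of zero mean. It also covers strong on-site drives that do not commute at different times, provided that their propagator is the identity after one period.

Condition 3 includes the Ohmic bath with an exponential cutoff. Condition 4 is a local algebraic test that replaces ergodicity. It holds for the spin chain of [2] when each spin is coupled to its own bath through $\sigma^x$, because $[\bar H,\sigma^x_j]$ is a nonzero multiple of $\sigma^y_j$.

Positive constants $a,b,c,A,C,C_1,\Omega_1$ depend only on $q,\kappa,\beta$ and $G$, and so do those implied by $O(\cdot)$. The values of $c$ and $C$ may change from line to line. We always take $\Omega\ge\Omega_1$, with $\Omega_1$ large. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert-Schmidt norms. The symbol $H_*$ denotes the truncated Floquet-Magnus series defined in (8), and $\rho_*$ its Gibbs state, the effective Floquet-Gibbs state.

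**Theorem 1.** *Under conditions 1–4 there is a Hermitian $H_{\rm F}$ with $e^{-iH_{\rm F}T}=U(T)$ and $\|H_{\rm F}-H_*\|\le e^{-a\Omega\ln\Omega}$. For every $\gamma$, every initial state and every positive multiple $t$ of $T$,*

$$\|\rho(t)-\rho_{\rm FG}\|_1\le CV^A\Big(\gamma+e^{-a\Omega}+\frac1{\gamma t}\Big)^{1/20}.\tag{4}$$

Taking $t\to\infty$ and then $\gamma\to0$ leaves an error of at most $CV^Ae^{-a\Omega/20}$, which vanishes as $V\to\infty$. At the lowest allowed frequencies an extensive spectrum covers of order $\ln V$ Floquet zones, so $\Omega/\|H_0\|\to0$.

We now go through the roles of the conditions. Only Lemma 3 uses condition 1.

### The truncated Floquet Hamiltonian

For an operator given as a sum $\Phi=\sum_Z\Phi_Z$ over intervals $Z$, and for $w\ge1$, put

$$|\Phi|_w=\sum_Zw^{|Z|}\|\Phi_Z\|,\qquad \langle\!\langle\Phi\rangle\!\rangle_w=\max_j\sum_{Z\ni j}w^{|Z|}\|\Phi_Z\|.\tag{5}$$

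A commutator $[\Phi_{Z'},B_Z]$ is assigned to $Z\cup Z'$. We call $B$ *local* at a bond if all its intervals contain that bond and $|B|_w\le C_w$ for every $w$. Constants $C_w$ may also depend on $w$.

**Lemma 1.** *For $s\ge0$ and $v=w\exp(2s\langle\!\langle\Phi\rangle\!\rangle_1)$,*

$$\sum_{k\ge0}\frac{s^k}{k!}|{\rm ad}_\Phi^kB|_w\le e^{4s\langle\!\langle\Phi\rangle\!\rangle_v}|B|_v.\tag{6}$$

*The same bound holds for commutators with different $\Phi$, if the norms are computed from a common termwise majorant.*

*Proof.* On functions of intervals define $(\mathcal AF)(Z)=2\sum_{Z'\cap Z\ne\emptyset}\|\Phi_{Z'}\|F(Z\cup Z')$, and let $F_w(Z)=w^{|Z|}$. Then $|{\rm ad}_\Phi^kB|_w\le\sum_Z\|B_Z\|(\mathcal A^kF_w)(Z)$.

An interval that meets $Z$ either lies inside $Z$ or contains one of its two ends. Hence
$$\mathcal AF_w\le\big(2\langle\!\langle\Phi\rangle\!\rangle_1|Z|+4\langle\!\langle\Phi\rangle\!\rangle_w\big)F_w .$$
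So $F(u)=e^{4u\langle\!\langle\Phi\rangle\!\rangle_v}F_{w\exp(2u\langle\!\langle\Phi\rangle\!\rangle_1)}$ satisfies $\partial_uF\ge\mathcal AF$ for $0\le u\le s$. Since $\mathcal A$ has nonnegative entries, $e^{s\mathcal A}F_w\le F(s)$. ∎

Let $h=\sum_jh_j$. The solution of $i\partial_sU_z=zh(s)U_z$ with $U_z(0)=1$ is, as a formal series in $z$, equal to $\exp[-i\sum_kz^kM_k(s)]$. The explicit Magnus formula [15] reads

$$M_k(s)=(-i)^{k-1}\sum_{\pi\in S_k}c_\pi\int_{s>s_1>\dots>s_k>0}[h(s_{\pi(1)}),[\dots,[h(s_{\pi(k-1)}),h(s_{\pi(k)})]\dots]]\,d^ks,\tag{7}$$

with real coefficients $|c_\pi|\le k^{-2}$. Put $b_k=28k/\ln(k+2)$, an increasing sequence. For $2^i\le\Omega<2^{i+1}$, let $n$ be the largest integer with $b_n\le2^i/(12\pi)$, and define

$$H_*=\sum_{k=1}^nT^{k-1}M_k(1).\tag{8}$$

Then $Tb_n\le1/6$ and $n\ge c\,\Omega\ln\Omega$. Each term of $H_*$ is Hermitian, and $M_1(1)=\bar H$.

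**Lemma 2.** *We have $\langle\!\langle H_*-\bar H\rangle\!\rangle_w\le C_wT$, and $\|dH_*/d\Omega\|\le CV/\Omega^2$ inside each dyadic interval. With $\varepsilon=CV3^{-n}$, there is a $T$-periodic unitary $P(t)$ such that*

$$\|U(T)-e^{-iH_*T}\|\le\varepsilon T,\qquad\|U(t)-P(t)e^{-iH_*t}\|\le\varepsilon(t+T).\tag{9}$$

*The operator $\tilde X_\mu(t)=P(t)^\dagger X_\mu(t)P(t)$ is local at the bond of $\mu$, and $|\tilde X_\mu(t)-X_\mu(t)|_w\le C_wT$.*

*Proof.* Apply Lemma 1 to $k$ commutators of $h$, at arbitrary times, with a bond operator of norm 1. Take $s=\frac1{10}\ln(k+2)$, so that $v^2=w^2(k+2)^{4/5}$. The norm $|\cdot|_w$ of the result is at most $k!\,s^{-k}v^2e^{8sv^2}\le C_wb_k^k$.

In (7), sum over the innermost bond $j$. An interval containing $j$ and $j'$ has length at least $|j-j'|$, so using the weight $2w$ makes this sum converge. The simplex has volume at most $1/k!$, or $1/(k-1)!$ after differentiation in $s$. For $0\le s\le1$ we obtain

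$$\langle\!\langle M_k(s)\rangle\!\rangle_w+\langle\!\langle\partial_sM_k(s)\rangle\!\rangle_w\le C_wb_k^{k-1}.\tag{10}$$

The first two claims follow by summation, since $(Tb_k)^{k-1}\le Tb_k6^{2-k}$ for $2\le k\le n$.

Let $S_z(s)=\sum_{k\le n}z^kM_k(s)$ and $R=1/(2b_n)$. For $|z|\le R$, (10) bounds $\langle\!\langle S_z\rangle\!\rangle_w$ and $\langle\!\langle\partial_sS_z\rangle\!\rangle_w$ by $C_w|z|$. Moreover,
$$i\partial_se^{-iS_z}=(zh+r_z)e^{-iS_z},\qquad r_z=\int_0^1e^{-iu\,{\rm ad}S_z}(\partial_sS_z)\,du-zh .$$
The function $r_z$ is entire in $z$ and is $O(z^{n+1})$ by construction. On $|z|=R$, Lemma 1 gives $\|r_z\|\le CVR$. As $T/R\le1/3$, the Schwarz lemma gives $\|r_T\|\le CVT3^{-n}$. Duhamel's formula then yields $\|U(sT)-e^{-iS_T(s)}\|\le\varepsilon T$.

Since $S_T(1)=TH_*$, both bounds in (9) follow with $P(sT)=e^{-iS_T(s)}e^{isTH_*}$, extended periodically. Applying Lemma 1 to $S_T/T$ and to $H_*$ gives the statement on $\tilde X_\mu$. ∎

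Write $\alpha_z(B)=e^{izH_*}Be^{-izH_*}$. By Lemmas 1 and 2, the maps ${\rm ad}_{H_*}$ and $\alpha_z$, for bounded complex $z$, preserve locality. We use this repeatedly.

### The exact Floquet Hamiltonian

Condition 1 makes the truncation error much smaller than $q^{-2V}$, the inverse number of pairs of levels.

**Lemma 3.** *There are $C_1$ and $\mathcal R$ such that, under condition 1, $U(T)=e^{-iH_{\rm F}T}$ for a Hermitian $H_{\rm F}$ with $\|H_{\rm F}-H_*\|\le3^{-n/4}$.*

*Proof.* For $\Omega\ge C_1V/\ln V$ we have $n\ge cC_1V$. By taking $C_1$ large, $3^{n/4}$ exceeds any prescribed $CV^2q^{2V}$.

Let $E_i$ be the ordered eigenvalues of $H_*$, and put $\theta=3^{-n/2}$. Let $\mathcal R$ consist of the frequencies in this range for which
$$|E_i-E_j-k\Omega|<\theta\quad\text{for some } i,j \text{ and some integer }k\ne0 .$$
On a dyadic interval each $E_i(\Omega)$ has Lipschitz constant at most $CV/\Omega^2\le1/4$. Each triple $(i,j,k)$ therefore contributes measure at most $4\theta$, and only $|k|\le CV$ can occur. The total on that interval is at most $CVq^{2V}\theta\le3^{-n/4}$. Summing over dyadic intervals gives $|\mathcal R|\le e^{-V}$.

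Let $\Omega\notin\mathcal R$. Recall that $|e^{-ixT}-1|\ge(2T/\pi)\,{\rm dist}(x,\Omega\mathbb Z)$. By (9) and normality, each eigenvalue of $U(T)$ can be written as $e^{-i\lambda T}$, with $\lambda$ within $\pi\varepsilon/2$ of some $E_i$. These choices of $\lambda$ define $H_{\rm F}$. For normalized eigenvectors $u$ of $H_{\rm F}$ and $e_j$ of $H_*$, (9) gives
$$|\langle e_j,u\rangle|\le\frac{\pi\varepsilon/2}{{\rm dist}(\lambda-E_j,\Omega\mathbb Z)},\qquad\langle e_j,(H_{\rm F}-H_*)u\rangle=(\lambda-E_j)\langle e_j,u\rangle .$$
If the multiple of $\Omega$ nearest to $\lambda-E_j$ is zero, this matrix element is at most $\pi\varepsilon/2$. Otherwise the denominator is at least $\theta-\pi\varepsilon/2\ge\theta/2$, and the element is at most $CV\varepsilon/\theta$. Hence $\|H_{\rm F}-H_*\|\le Cq^VV\varepsilon/\theta\le3^{-n/4}$. ∎

From now on $a$ is small enough that $3^{-n/4}\le e^{-a\Omega\ln\Omega}\le e^{-a\Omega}$.

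### A substitute for ergodicity

Let $B^\pm=\rho_*^{\pm1/4}B\rho_*^{\mp1/4}$ and $\partial_B\psi=B^+\psi-\psi B^-$. Let $\mathcal P_j$ be the $q^2$ generalized Pauli unitaries on site $j$, and put
$$Q_j(\psi)=\sum_{O\in\mathcal P_j}\|\partial_O\psi\|_2^2,\qquad Q=\sum_jQ_j .$$
Let $B_{\mu,0}$ be the period average of $\tilde X_\mu$, and $B_{\mu,k}={\rm ad}_{H_*}^kB_{\mu,0}$.

**Lemma 4.**

*(i) Every density matrix $\sigma$ satisfies $\|\sigma-\rho_*\|_1^2\le CV^bQ(\sqrt\sigma)$.*

*(ii) There is a constant $w_0$ such that, if each $B_\mu$ is local at the bond of $\mu$, then $\sum_\mu\|\partial_{B_\mu}\psi\|_2^2\le C\max_\mu|B_\mu|_{w_0}^2\,Q(\psi)$.*

*(iii) $Q(\psi)\le C\sum_\mu\sum_{k\le\kappa}\|\partial_{B_{\mu,k}}\psi\|_2^2$.*

*Proof.* (i) For an interval $I$, let $H_I$ be the sum of the terms of $H_*$ inside $I$, and put $\|f\|_I=\|e^{-\beta H_I/4}fe^{-\beta H_I/4}\|_2$. Let $p(I)$ be the best constant in
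$$\min_{z\in\mathbb C}\|f-z\|_I^2\le p(I)\sum_{j\in I}\sum_{O\in\mathcal P_j}\|[O,f]\|_I^2,$$
over operators $f$ on $I$. For a single site, $p(I)\le C$.

Split $I$ into halves and write $H_I=H'+\Phi$, where $H'=H_{I_1}+H_{I_2}$ and $\Phi$ is local at the cut. The operator $E(s)=e^{-sH_I}e^{sH'}$ solves $E'=-E\,e^{-sH'}\Phi e^{sH'}$. By Lemma 1, $E=E(\beta/4)$ and its inverse have norm at most $C$. Since
$$e^{-\beta H_I/4}=Ee^{-\beta H'/4}=e^{-\beta H'/4}E^\dagger,$$
the norm $\|\cdot\|_I$ is equivalent, within a constant factor, to the norm defined by $H'$.

The latter is a tensor-product Hilbert norm. For it, the quadratic form on the right is a sum of two forms acting on separate factors, and the best constant is at most $\max(p(I_1),p(I_2))$. Thus $p(I)\le C\max(p(I_1),p(I_2))$. Iterating, $p\le CV^b$ for the whole chain.

Take $f=\rho_*^{-1/4}\sqrt\sigma\rho_*^{-1/4}$. The inequality becomes $1-({\rm Tr}\sqrt\sigma\sqrt{\rho_*})^2\le CV^bQ(\sqrt\sigma)$. The unit vectors $\sqrt\sigma$ and $\sqrt{\rho_*}$ purify $\sigma$ and $\rho_*$, so the left side is at least $\|\sigma-\rho_*\|_1^2/4$.

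(ii) We have the product rule
$$\partial_{BB'}\psi=B^+\partial_{B'}\psi+(\partial_B\psi)B'^-,\tag{11}$$
and $\|O^\pm\|\le M$ for $O\in\mathcal P_j$, with a constant $M\ge1$. An operator $B_Z$ expands in $q^{2|Z|}$ Pauli strings with coefficients of modulus at most $\|B_Z\|$. Hence
$$\|\partial_{B_Z}\psi\|_2\le\|B_Z\|(q^2M)^{|Z|}\sum_{j\in Z}Q_j^{1/2}.$$
With $w_0=2q^2M$ and $j_\mu$ a site of the bond of $\mu$, this gives $\|\partial_{B_\mu}\psi\|_2\le|B_\mu|_{w_0}\sum_j2^{-|j-j_\mu|}Q_j^{1/2}$. Young's convolution inequality gives (ii).

(iii) Condition 4 and (11) give the claim with ${\rm ad}_{\bar H}^k\bar x_\mu$ in place of $B_{\mu,k}$. By Lemma 2 the two operators differ by at most $CT$ in the norm $|\cdot|_{w_0}$. By (ii), the replacement costs at most $CT^2Q(\psi)$, which is absorbed on the left for $\Omega\ge\Omega_1$. ∎

### The dynamics over a time window

Let $\tau\ge1$ be a multiple of $T$, and let $\mathcal X_\mu(t)=\alpha_t(\tilde X_\mu(t))$. Define $\mathcal L$ through its adjoint on Hermitian $f$:

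$$\mathcal L^\dagger f=\sum_\mu\int_0^\tau\!dt\int_0^t\!ds\,\big\{g(t-s)[\mathcal X_\mu(t),f]\mathcal X_\mu(s)+{\rm h.c.}\big\}.\tag{12}$$

As a map on the trace class, $\mathcal L$ has norm at most $CV\tau$. Inserting (3) puts it in Lindblad form:

$$\mathcal L\sigma=-i[\Lambda,\sigma]+\sum_\mu\int\frac{d\nu}{2\pi}G(\nu)\Big(L\sigma L^\dagger-\tfrac12\{L^\dagger L,\sigma\}\Big).\tag{13}$$

Here $\Lambda=\sum_\mu(N_\mu-N_\mu^\dagger)/2i$, and
$$L=L_\mu(\nu)=\int_0^\tau e^{-i\nu t}\mathcal X_\mu(t)dt,\qquad N_\mu=\int_0^\tau\!dt\int_0^t\!du\,g(u)\mathcal X_\mu(t)\mathcal X_\mu(t-u).$$

**Lemma 5.** *For every multiple $t_0\ge0$ of $T$,*

$$\rho(t_0+\tau)=U(\tau)\big[e^{\gamma\mathcal L}\rho(t_0)+\xi\big]U(\tau)^\dagger,\qquad\|\xi\|_1\le C\gamma\tau V^2\big(\tau^{-1/2}+\gamma\tau+3^{-n}\tau\big).\tag{14}$$

*Proof.* In the interaction picture the coupling operators are $X^I_\mu(t)=U(t)^\dagger X_\mu(t)U(t)$. Let $W(t)$ be the propagator in this picture, and write $B_t=W(t)^\dagger BW(t)$ for a system operator $B$.

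Because $g$ is bounded, Dyson series for expectations converge absolutely, and Wick's theorem applies term by term. A field $Y_\mu(t)$ in an expectation can thus be replaced by the sum of its contractions with the propagators. Each contraction inserts $\mp i\sqrt\gamma X^I_\mu(s)$ into one propagator and integrates over $s$ with weight $g(\pm(t-s))$. For Hermitian $f$ this gives the exact identity

$$\frac d{dt}\langle f_t\rangle=2\gamma\sum_\mu{\rm Re}\int_0^tds\,g(t-s)\big\langle[X^I_\mu(t),f]_t\,(X_\mu^I(s))_s\big\rangle .\tag{15}$$

For fixed system operators $B$ and $B'$, the same rule bounds both partial derivatives of $\langle B_tB'_s\rangle$ by $C\gamma V\|B\|\|B'\|$. Indeed, a derivative produces one field $\sqrt\gamma Y_\mu$, which contracts with one of four unitary propagators, and $g$ is integrable.

Integrate (15) over $[t_0,t_0+\tau]$, with $\|f\|\le1$. The part $s<t_0$ contributes at most
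$$C\gamma V\int_0^\infty|g(u)|\min(u,\tau)du\le C\gamma V\sqrt\tau .$$
In the remaining part, replace both subscripts $t$ and $s$ by $t_0$. The total cost is at most $C\gamma^2V^2\tau^2$, and the expectation now involves only the reduced state at $t_0$.

By periodicity, conjugation with $U(t_0)$ turns this expression into $\gamma$ times (12), with $X^I_\mu$ in place of $\mathcal X_\mu$. By (9), exchanging these costs $C\gamma V\varepsilon\tau^2$. Finally, replacing $1+\gamma\mathcal L$ by $e^{\gamma\mathcal L}$ costs $C(\gamma V\tau)^2$. ∎

### Entropy production

The generator $\mathcal L$ does not obey detailed balance exactly. Condition 3 keeps the violation small enough for the following estimate.

**Lemma 6.** *For $a$ small enough, $1\le\tau\le e^{a\Omega}$, and any density matrix $\sigma>0$,*

$$\Pi(\sigma):=-{\rm Tr}\big[(\mathcal L\sigma)(\ln\sigma+\beta H_*)\big]\ge c\,\tau V^{-b}\|\sigma-\rho_*\|_1^2-CV\sqrt\tau .\tag{16}$$

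*Proof.* Put $\nu_1=1/(6T)$. Choose $a$ so that $\tau e^{-\nu_1}\le1$ and $\tau^2e^{-\nu_1/(2\omega_0)}\le1$.

*Step 1: oscillating terms.* Suppose that $B(t)$ is $T$-periodic with zero mean, and that $\|\alpha_z(B(t))\|\le C$ for complex $|z|\le1$. We claim that

$$\Big\|\int_0^\tau e^{-i\nu t}\alpha_t(B(t))dt\Big\|\le C\qquad(|\nu|\le\nu_1).\tag{17}$$

Let $B^{[j]}$ be the $j$th periodic antiderivative of $B$ with zero mean. Each integration gains a factor $T$, and Cauchy's estimate gives $\|{\rm ad}_{H_*}^kB\|\le Ck!$. Thus
$$\|({\rm ad}_{H_*}-\nu)^jB^{[l]}\|\le CT^l(j+|\nu|)^j .$$
Integrate by parts $m=\lfloor\nu_1\rfloor$ times. Since $T(j+|\nu|)\le1/3$ for $j\le m$, the boundary terms sum to $O(T)$. The remaining integral is at most $C\tau3^{-m}\le C$. This proves (17).

*Step 2: energy carried by the jumps and by $\Lambda$.* Let $L^0=\int_0^\tau e^{-i\nu t}\alpha_t(B_{\mu,0})dt$. The operator $[H_*,L^0]-\nu L^0$ is the integral of a total derivative, so it is $O(1)$. Apply (17) to $\tilde X_\mu-B_{\mu,0}$ and to its commutator with $H_*$. For $|\nu|\le\nu_1$ we get

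$$\|L-L^0\|\le C,\qquad\|[H_*,L]-\nu L\|\le C(1+|\nu|).\tag{18}$$

Plancherel's identity gives $\int{\rm Tr}(\sigma L^\dagger L)d\nu\le2\pi\tau$. Use (18) and the Cauchy-Schwarz inequality for $|\nu|\le\nu_1$. For $|\nu|>\nu_1$ use $\|L\|+\|[H_*,L]\|\le C\tau$ and the decay of $G$. The result is

$$\int G(\nu)\,\big|{\rm Tr}\,\sigma L^\dagger([H_*,L]-\nu L)\big|\,d\nu\le C\sqrt\tau .\tag{19}$$

Next, extend the $u$ integral in $N_\mu$ to infinity. This changes $[H_*,N_\mu]$ by $O(\sqrt\tau)$. The extended expression is $\int_0^\tau\alpha_t(\tilde N(t))dt$, where
$$\tilde N(t)=\tilde X_\mu(t)\int_0^\infty g(u)\,\alpha_{-u}(\tilde X_\mu(t-u))\,du .$$
This operator is periodic. Real-time evolution preserves norms, so $\alpha_z([H_*,\tilde N])$ is bounded for $|z|\le1$. In the commutator with $H_*$, the mean of $\tilde N$ gives a total derivative, and its oscillating part is bounded by (17). Therefore

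$$\|[H_*,\Lambda]\|\le CV\sqrt\tau .\tag{20}$$

*Step 3: a sum of squares.* Let $\lambda_i$ be the eigenvalues of $\sigma$, and take matrix elements in its eigenbasis. Equations (13), (19) and (20) give
$$\Pi(\sigma)=\sum_\mu\int\frac{d\nu}{2\pi}G(\nu)\sum_{ij}|L_{ij}|^2\lambda_j(\ln\lambda_j-\ln\lambda_i-\beta\nu)+O(V\sqrt\tau).$$
Symmetrize under $(\nu,i,j)\to(-\nu,j,i)$, using (3) and $L_\mu(-\nu)=L_\mu(\nu)^\dagger$. Then apply $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ with $x=\lambda_j$ and $y=e^{\beta\nu}\lambda_i$. Writing $\psi=\sqrt\sigma$, we obtain

$$\Pi(\sigma)\ge\sum_\mu\int\frac{d\nu}{\pi}G(\nu)e^{\beta\nu/2}\big\|e^{-\beta\nu/4}L\psi-e^{\beta\nu/4}\psi L\big\|_2^2-CV\sqrt\tau .\tag{21}$$

*Step 4: a bounded frequency window suffices.* For $k\le\kappa+1$ define
$$y_{\mu,k}(t)=\partial_{\alpha_t(B_{\mu,k})}\psi,\qquad\hat y_{\mu,k}(\nu)=\int_0^\tau e^{-i\nu t}y_{\mu,k}(t)dt,\qquad\bar Q=\int_0^\tau Q(\alpha_{-t}\psi)dt .$$
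Note that $\|y_{\mu,k}(t)\|_2=\|\partial_{B_{\mu,k}}(\alpha_{-t}\psi)\|_2\le C$. Since $y_{\mu,k}'=iy_{\mu,k+1}$, integration by parts gives, uniformly in $\nu$ and in the norm $\|\cdot\|_2$,

$$\hat y_{\mu,k+1}=\nu\,\hat y_{\mu,k}+O(1).\tag{22}$$

By Lemma 4(iii) and Plancherel's identity, $\bar Q\le C\sum_\mu\sum_{k\le\kappa}\int\|\hat y_{\mu,k}\|_2^2d\nu$. Let $\omega_*\ge1$. By (22), Plancherel's identity and Lemma 4(ii), the part $|\nu|>\omega_*$ of the right side is at most $C\omega_*^{-2}\bar Q+CV$, with $C$ independent of $\omega_*$.

Fix the constant $\omega_*$ so that $C\omega_*^{-2}\le1/2$, and take $\Omega_1$ so large that $\omega_*\le\nu_1$. Using (22) also inside the window gives

$$\bar Q\le C\sum_\mu\int_{|\nu|\le\omega_*}\|\hat y_{\mu,0}\|_2^2d\nu+CV.\tag{23}$$

In this window, $\frac d{ds}\alpha_{is}(L^0)=-\nu\,\alpha_{is}(L^0)+O(1)$ for $|s|\le\beta/4$. Hence $(L^0)^\pm=e^{\mp\beta\nu/4}L^0+O(1)$. By (18), the vector inside the norm in (21) equals $\hat y_{\mu,0}(\nu)+O(1)$. Also $G\ge c$ on the window. Thus (21) and (23) give $\Pi(\sigma)\ge c\bar Q-CV\sqrt\tau$.

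Finally, $\rho_*$ is invariant under $\alpha_t$, so Lemma 4(i) gives $\bar Q\ge c\,\tau V^{-b}\|\sigma-\rho_*\|_1^2$. ∎

### Relaxation

It remains to control the energy absorbed between windows. Any nearly conserved operator close to $H_*$ will do.

**Proposition 1.** *Assume conditions 2–4. Let $K$ be Hermitian, with $\|K-H_*\|\le\eta$ and $\|U(T)^\dagger KU(T)-K\|\le T\zeta$. For every positive multiple $t$ of $T$,*

$$\|\rho(t)-\rho_*\|_1\le CV^A\Delta^{1/20},\qquad\Delta=\gamma+e^{-a\Omega}+\frac1{\gamma t}+\eta+\frac\zeta\gamma .\tag{24}$$

*Proof.* We may assume that $\Delta\le cV^{-4}$ with $c$ small, since otherwise (24) is trivial. Choose a multiple $\tau$ of $T$ in $[\frac12\Delta^{-1/2},\Delta^{-1/2}]$. Lemma 6 then applies, and (14) gives $\|\xi\|_1\le C\gamma\tau V^2\Delta^{1/4}$.

Let $\rho_K$ be the Gibbs state of $K$, and let $D$ denote relative entropy. Since $D(\rho_K\|\rho_*)\le2\beta\eta$, Pinsker's inequality gives $\|\rho_K-\rho_*\|_1\le2\sqrt{\beta\eta}$. Define
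$$F(\rho)=D(\sigma\|\rho_K),\qquad\sigma=(1-\Delta)\rho+\Delta q^{-V}\mathbb 1 .$$
Then $0\le F\le CV$, and $F(\rho_K)\le CV\Delta$ by convexity. Also $\|\ln\sigma+\beta K\|\le\ell:=CV\ln(1/\Delta)$, so $F$ is $\ell$-Lipschitz in trace norm.

Consider the three operations in (14).

- Conjugation by $U(\tau)$ changes $F$ by at most $\beta\tau\zeta\le\beta\gamma\tau\Delta$.
- The term $\xi$ changes $F$ by at most $\ell\|\xi\|_1$.
- Along $e^{u\gamma\mathcal L}\rho$, with $0\le u\le1$, we have $dF/du=-\gamma\Pi(\sigma(u))+O(\gamma\tau V\ell\Delta)$ and $\|\sigma(u)-\rho\|_1\le CV\Delta^{1/2}$.

Write $t=t_0+m_0\tau$ with $0\le t_0<\tau$. Let $F_m$ and $d_m$ be the values of $F(\rho)$ and $\|\rho-\rho_*\|_1$ at time $t_0+m\tau$. Lemma 6 yields
$$F_{m+1}-F_m\le-\gamma\tau\big(cV^{-b}d_m^2-CV^2\ell\Delta^{1/4}\big).$$
The Lipschitz bound gives $F_m\le\ell(d_m+C\Delta^{1/2})$. Therefore

$$F_{m+1}-F_m\le-c\gamma\tau V^{-b}\ell^{-2}(F_m^2-F_*^2),\qquad F_*^2=CV^{b+2}\ell^3\Delta^{1/4}.\tag{25}$$

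While $F_m\ge2F_*$, each step lowers $F_m$ by at least $c\gamma\tau V\Delta^{1/4}$. Below $2F_*$, a step raises it by at most $CV^2\ell\Delta^{3/4}\le F_*$. So $F_m\le3F_*$ whenever $m\gamma\tau\ge C\Delta^{-1/4}$. This holds for $m=m_0$, because $m_0\gamma\tau\ge\Delta^{-1}-1$.

Pinsker's inequality now gives
$$\|\rho(t)-\rho_*\|_1\le\sqrt{6F_*}+2\Delta+2\sqrt{\beta\eta}\le CV^{(b+5)/4}\Delta^{1/20}.\qquad∎$$

*Proof of Theorem 1.* Take $K=H_{\rm F}$ from Lemma 3. It commutes with $U(T)$, so $\zeta=0$, and $\eta=3^{-n/4}\le e^{-a\Omega}$. Proposition 1 and the bound $\|\rho_{\rm FG}-\rho_*\|_1\le2\sqrt{\beta\eta}$ give (4). ∎

## III. Effective Floquet-Gibbs state at finite coupling

When $\gamma$ is not too small, the baths outpace resonant heating and condition 1 is unnecessary.

**Theorem 2.** *Under conditions 2–4, for every $\Omega\ge\Omega_1$, every $\gamma$, every initial state and every positive multiple $t$ of $T$,*

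$$\|\rho(t)-\rho_*\|_1\le CV^A\Big(\gamma+e^{-a\Omega}+\frac1{\gamma t}+\frac{e^{-a\Omega\ln\Omega}}\gamma\Big)^{1/20}.\tag{26}$$

*Proof.* Take $K=H_*$ in Proposition 1. Then $\eta=0$, and by (9) we may take $\zeta=2\|H_*\|\varepsilon\le CV^23^{-n}$. Enlarge $A$ to absorb the factor $V^2$. ∎

The four terms reflect the finite coupling, transitions assisted by the drive, the initial transient, and heating. For $\gamma=V^{-r}$ with $r>20A$, the right side of (26) tends to zero after a time polynomial in $V$, provided that $\Omega\ge C_r\ln V$. No frequency is excluded. This establishes for chains the expectation of [2,3], in the trace distance used in [2].

The order $\ln V$ cannot be lowered. Consider independent spins, each coupled to its own Ohmic bath through $\sigma^x_j$:

$$H(t)=\frac12\sum_j(1+\Omega\cos\Omega t)\sigma_j^z,\qquad G(\omega)=\frac{\omega\,e^{-|\omega|/\omega_c}}{e^{\beta\omega}-1}.\tag{27}$$

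Here $H_*=H_{\rm R}=\frac12\sum_j\sigma^z_j$ and $\bar x_j=J_0(1)\sigma_j^x$, where $J_k$ are the Bessel functions. Conditions 2–4 hold.

**Proposition 2.** *In the model (27), let $\Omega_1\le\Omega\le(\omega_c/3)\ln V$ and $\gamma\le V^{-2}$. For product initial states, $\liminf_{m\to\infty}\|\rho(mT)-\rho_*\|_1$ tends to 2 as $V\to\infty$.*

*Proof.* For one spin, $\mathcal X(t)=\sigma^+e^{i(t+\sin\Omega t)}+{\rm h.c.}$ Since $H_{\rm R}$ is static, Lemma 5 holds for this spin without the term $3^{-n}\tau$ and without factors of $V$. Take $\tau$ of order $\gamma^{-1/2}$ and apply (12) to the projector on spin up. Its population obeys
$$p(t_0+\tau)-p(t_0)=\gamma\tau\big[w_+(1-p)-w_-p+O(\gamma^{1/4})\big],\qquad w_\pm=\sum_kJ_k(1)^2G(\pm(1+k\Omega)).$$
As $c\le w_++w_-\le C$, at long times $p=w_+/(w_++w_-)+O(\gamma^{1/4})$.

By (3),
$$w_+-e^{-\beta}w_-=\sum_{k\ne0}J_k(1)^2\,G(1+k\Omega)(1-e^{\beta k\Omega}).$$
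For $m\ge1$, the terms $k=\pm m$ together are at least
$$J_m(1)^2\big[(m\Omega-1)e^{-(m\Omega-1)/\omega_c}-e^{-\beta}(m\Omega+1)e^{-(m\Omega+1)/\omega_c}\big].$$
For large $\Omega_1$ every bracket is positive, and the first is at least $ce^{-\Omega/\omega_c}\ge cV^{-1/3}$. Since $\gamma^{1/4}\le V^{-1/2}$, each population exceeds its Gibbs value by at least $cV^{-1/3}$ for large $V$.

The spins are independent in both states. The mean numbers of up spins differ by at least $cV^{2/3}$, while the standard deviations are at most $\sqrt V$. By Chebyshev's inequality, counting up spins distinguishes the two states with probability tending to 1. ∎

## IV. Conclusion

For spin chains with local baths, the Floquet-Gibbs state at infinitesimal coupling does not require a frequency above the many-body bandwidth. A frequency of order $V/\ln V$ is enough outside an exponentially small resonant set, and the exact Floquet Hamiltonian is then the relevant one. When the coupling is a sufficiently small inverse power of $V$, the frequency needed for the effective Floquet-Gibbs state is of order exactly $\ln V$. Both results hold for the exact dynamics at every positive temperature.

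We have not proved that $V/\ln V$ is optimal in Theorem 1, although the heuristic analysis of [9] suggests that it is for chaotic chains. The exponents $A$ and $1/20$ are not optimized. The proof uses one-dimensional geometry and a bath with a high-frequency cutoff, and it leaves open higher dimensions and baths without a cutoff.
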